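# A short proof of Nadler's finite-sample theorem for principal component analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Nadler (2008) gives explicit finite-sample bounds for the leading eigenvalue and eigenvector of a spiked sample covariance matrix. We derive all three of its bounds, in sharper form, from one elementary lemma about a matrix and its first column. No perturbation theorem is needed. A separate section shows that the theorem also holds exactly as printed, despite an apparent misprint in one of its failure probabilities.

## 1. The theorem

We observe $u_i\mathbf v+\sigma\xi_i\in\mathbb R^p$ for $i=1,\dots,n$. Here $p\ge2$, $\sigma>0$, $\mathbf v=|\mathbf v|e_1$, and the $\xi_i$ are independent standard Gaussian vectors, independent of the scalars $u_i$. As in [N], we condition on the $u_i$ and put $\kappa^2=|\mathbf v|^2n^{-1}\sum u_i^2$.

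Let $\kappa^2\lambda$ be the largest eigenvalue of the uncentered sample covariance matrix $S_n$. Let $\theta\in[0,\pi/2]$ be the angle between a corresponding eigenvector and the line through $e_1$. Given $s_1,s_2,s_3>0$, write

$$
m=p-1,\qquad \nu=\frac{\sigma}{\kappa\sqrt n},\qquad \tau=\nu\sqrt n,\qquad x=\nu\sqrt m,
$$

$$
\delta=2\nu s_1,\qquad \eta=\frac{s_2}{\sqrt m},\qquad A=1+\delta+\tau^2s_3 .
$$

The failure probabilities are

$$
\varepsilon=\exp\Big(-\frac{p}{2(\sqrt5+2)^2}\Big),\qquad \varepsilon_1=\Pr\{|N(0,1)|>s_1\},
$$

$$
\varepsilon_2=\Pr\{|\chi^2_m/m-1|>\eta\},\qquad \varepsilon_3=\Pr\{\chi_n^2/n>s_3\}.
$$

**Theorem** ([N, Theorem 2.1]). *Suppose that $n\le p$ and*

$$
(\tau+x)^2+x^2<1-\delta. \tag{H}
$$

*Then, with probability at least $1-\varepsilon-\varepsilon_1-\varepsilon_2-\varepsilon_3$, the following hold simultaneously:*

$$
\lambda\ge 1-\delta+x^2\,\frac{1-\eta}{1+\delta}-x^4\,\frac{(1+\eta)^2}{(1-\delta)^3}, \tag{1}
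$$

$$
\lambda\le A+x(1+\eta)\sqrt A, \tag{2}
$$

$$
\sin\theta\le x(1+\delta)(1+\eta)+\frac{4\sqrt2\,p\nu^2}{1-\delta-\tau^2}. \tag{3}
$$

Displays (H) and (1)–(3) are (2.10)–(2.13) of [N], with $\kappa$ scaled out.

**The definition of $\varepsilon_3$.** The statement in [N] prints $\chi_1^2$ where we have $\chi_n^2/n$. This appears to be a misprint: the proof there uses $\varepsilon_3$ only to bound a variable $\beta_{11}$ whose law is $\chi_n^2/n$. We prove both versions.

### Previous work

The only earlier proof of this theorem that I know is Nadler's. It writes $S_n=\mathcal L_0+\sigma\mathcal L_1+\sigma^2\mathcal L_2$ and makes three different perturbation arguments.

- For (1), it diagonalizes the rank-two matrix $\mathcal L_0+\sigma\mathcal L_1$ and expands a square root.
- For (2), it applies a residual bound for eigenvalues, which needs a separation condition.
- For (3), it passes through an eigenvector of the rank-two matrix and applies the Davis–Kahan theorem.

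The noise is controlled by the standard bound [DS, Theorem II.13]: an $n\times m$ matrix $\Gamma$ with independent $N(0,1)$ entries satisfies

$$
\Pr\{\|\Gamma\|>\sqrt n+\sqrt m+t\}\le e^{-t^2/2}\qquad(t\ge0). \tag{4}
$$

Later finite-sample results include Peng's eigenvalue deviation bounds [Pe], the singular subspace bounds of Cai and Zhang [CZ], and the Schur complement reduction of Dinh, Le and Ho [DLH]. These cover more general models, but they do not state (1)–(3) with these constants and probabilities.

### What is new

Section 2 replaces the three perturbation arguments by one lemma, with one line of linear algebra for each bound. Its only external input is the pure-noise estimate (4). It also gives the sharper bounds (6) and (7), in which, for example, the fourth-order term of (1) disappears.

The ingredients have precedents. Separating the first coordinate is standard in the asymptotic theory ([Pa] and [N, Section 5]). The quantities $a$ and $q$ below occur in the rank-one case of [CZ, Proposition 1], and Nadler uses the law of $q$ in his proof of (2). The point here is that these two quantities and the norm of the noise already give the whole theorem.

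Section 2 is the complete replacement for Nadler's proof. Section 3 is an additional result with no counterpart in [N]: it shows that the printed version, with $\chi_1^2$, is true as well.

## 2. The proof

**Lemma.** *Let $X=[\,y\ \ Z\,]$ be a real matrix with first column $y\ne0$, and put*

$$
a=|y|^2,\qquad q=|Z^Ty|^2/|y|^2,\qquad d=\|Z\|^2 .
$$

*If $\lambda$ is the largest eigenvalue of $X^TX$, with unit eigenvector $(f_1,f')$, then*

$$
a+q\le\lambda\le\max(a,d)+\sqrt{aq},\qquad |f'|\le\sqrt{q/a}+d/a .
$$

*Proof.* Put $b=Z^Ty$. Then $|b|=\sqrt{aq}$ and

$$
X^TX=\begin{pmatrix}a&0\\0&Z^TZ\end{pmatrix}+\begin{pmatrix}0&b^T\\ b&0\end{pmatrix}.
$$

The two summands have norms $\max(a,d)$ and $|b|$, which gives the upper bound. The lower bound is $\lambda=\|X^T\|^2\ge|X^Ty|^2/|y|^2=a+q$. Finally, the eigenvector equation contains $\lambda f'=f_1b+Z^TZf'$, so $a|f'|\le\lambda|f'|\le\sqrt{aq}+d$. ∎

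*Proof of the theorem.* Divide the $n\times p$ data matrix by $\kappa\sqrt n$, and rotate $\mathbb R^n$ so that $(u_1,\dots,u_n)$ points along the first axis. This gives $S_n/\kappa^2=X^TX$, where

$$
X=e_1e_1^T+\nu G=[\,y\ \ Z\,]
$$

and $G$ has independent $N(0,1)$ entries. In the notation of the lemma, $\sin\theta=|f'|$. Consider the four events

$$
|G_{11}|\le s_1,\qquad |q/x^2-1|\le\eta,\qquad |Ge_1|^2\le ns_3,\qquad d\le(\tau+x)^2+p\nu^2. \tag{5}
$$

The first and third fail with probabilities $\varepsilon_1$ and $\varepsilon_3$. The second fails with probability $\varepsilon_2$, because $Z$ is independent of $y$ and so $Z^Ty/|y|\sim N(0,\nu^2I_m)$. The fourth fails with probability at most $\varepsilon$: take $t=(\sqrt5-2)\sqrt p$ in (4), and note that

$$
2t(\sqrt n+\sqrt m)+t^2\le4t\sqrt p+t^2=p.
$$

We may assume that $s_1\ge\frac14$ or $ns_3\ge1$, since otherwise $\varepsilon_1+\varepsilon_3>0.8+0.3>1$. By (H) we have $\nu<1$, so in either case $\nu^2\le2\delta+\tau^2s_3$.

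Suppose that (5) holds. Since $a=|e_1+\nu Ge_1|^2\ge(1+\nu G_{11})^2$, we obtain, using (H),

$$
(1-\delta/2)^2\le a\le A,\qquad d\le1-\delta+\nu^2\le A,\qquad d\le5p\nu^2 .
$$

The lemma now gives

$$
(1-\delta/2)^2+x^2(1-\eta)_+\ \le\ \lambda\ \le\ A+x\sqrt{(1+\eta)A}, \tag{6}
$$

$$
\sin\theta\le\frac{x\sqrt{1+\eta}}{1-\delta/2}+\frac{5p\nu^2}{(1-\delta/2)^2}, \tag{7}
$$

where $t_+=\max(t,0)$. These imply (1)–(3) term by term, because $0<\delta<1$ and

$$
(1-\delta/2)^2\ge1-\delta>\tau^2,\qquad \frac1{1-\delta/2}\le1+\delta,\qquad 5<4\sqrt2. \qquad ∎
$$

## 3. The printed version also holds

**Proposition.** *The theorem remains true, for all $s_1,s_2,s_3>0$, with $\varepsilon_3$ replaced by $\varepsilon_3^*=\Pr\{\chi_1^2>s_3\}$.*

Székely and Bakirov [SB, Theorem 1] proved that a positive semidefinite quadratic form $Q$ in centered Gaussian variables with $\mathbb EQ=1$ satisfies $\Pr\{Q>s\}\le\Pr\{\chi_1^2>s\}$ for $s\ge1.54$. Hence $\varepsilon_3\le\varepsilon_3^*$ when $s_3\ge1.54$, and the proposition follows at once from Section 2. This covers every case in which the asserted confidence is at least $0.79$.

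For small $s_3$, the printed statement is nearly sharp and needs a different estimate. Indeed, if $p=n\to\infty$, $\tau^2$ is near $1/5$ and $s_3$ is near $0$, the right side of (2) is about $1.447$, while $\lambda$ is about $1.44$ by [N, Theorem 2.3].

Write $\bar\Phi(t)=\Pr\{N(0,1)>t\}$. We use two standard facts.

- **Sudakov–Fernique** [AT, Theorem 2.2.3]. Let $U,V$ be continuous Gaussian processes on a compact set, with equal means and $\mathbb E(U_s-U_t)^2\le\mathbb E(V_s-V_t)^2$ for all $s,t$. Then $\mathbb E\max U\le\mathbb E\max V$.
- **Concentration.** If $F$ is a convex $L$-Lipschitz function of a standard Gaussian vector, then $\Pr\{F>\mathbb EF+Lt\}\le\bar\Phi(t)$ for $t\ge0$. This is Gaussian isoperimetry [B], together with the fact that the median of $F$ is at most its mean [K].

The comparison below is the classical one used to prove (4). Peng [Pe] also applied Gaussian comparison to spiked models.

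*Proof for $s_3<1.54$.* Here $\varepsilon_3^*>0.214$. We may assume that $\varepsilon+\varepsilon_1+\varepsilon_3^*<1$. Then $\varepsilon<0.786$, which forces $m\ge8$.

The proofs of (1) and (3) used only $G_{11}\ge-s_1$ and the second and fourth events in (5). These fail with total probability at most $\varepsilon_1/2+\varepsilon_2+\varepsilon$. It therefore suffices to show that

$$
\Pr\{\|X\|^2>A+x\sqrt A\}\le\varepsilon_1/2+\varepsilon_3^*. \tag{8}
$$

Put

$$
c=1/\sqrt\pi,\qquad z=(n-\tfrac12)/m,\qquad r=x^2(1+z)/2.
$$

**Step 1: $\mathbb E\|X\|\le1+r+c\nu$.** By symmetry, $\|X\|$ is the maximum of $U=\alpha^TX\beta$ over unit vectors $\alpha=(\alpha_1,\alpha')$ and $\beta=(\beta_1,\beta')$ with $\alpha_1+\beta_1\ge0$. Compare it with

$$
V=\alpha_1\beta_1+\langle g,\alpha\rangle+\langle h,\beta\rangle,
$$

where $g=(g_1,g')$ and $h=(h_1,h')$ have independent $N(0,\nu^2)$ entries. The means agree. Between $(\alpha,\beta)$ and $(\tilde\alpha,\tilde\beta)$, the mean squared increment of $V$ exceeds that of $U$ by $2\nu^2(1-\langle\alpha,\tilde\alpha\rangle)(1-\langle\beta,\tilde\beta\rangle)\ge0$. So $\mathbb E\|X\|\le\mathbb E\max V$.

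Now use the identities

$$
\alpha_1\beta_1=1-\tfrac12|\alpha'|^2-\tfrac12|\beta'|^2-\tfrac12(\alpha_1-\beta_1)^2,
$$

$$
g_1\alpha_1+h_1\beta_1=\tfrac12(g_1+h_1)(\alpha_1+\beta_1)+\tfrac12(g_1-h_1)(\alpha_1-\beta_1).
$$

Completing the squares gives

$$
V\le1+\tfrac12|g'|^2+\tfrac12|h'|^2+\tfrac18(g_1-h_1)^2+(g_1+h_1)_+ .
$$

The right side has mean $1+r+c\nu$.

**Step 2: bounds on $r$.** Put $w=2+3z$, so that $2\le w\le5.2$ and $r=x^2(w+1)/6$. Since $n\le m+1$, we have $2\sqrt{nm}\ge2n-\frac32$. Thus (H) gives $wx^2<1-\delta$. It follows that $r\le\frac14$ and

$$
\frac{2r}{x\sqrt{1-\delta}}\le\frac{w+1}{3\sqrt w}\le0.907,\qquad
\frac{r^2}{x\sqrt{1-\delta}}\le\frac{(w+1)^2}{36w^{3/2}}\le0.091 .
$$

Both functions of $w$ are convex in $\log w$, so only the endpoints need checking. In particular, $2r+r^2\le x(1-\delta/2)$.

**Step 3: conclusion.** Let $s$ be the point of $[c,1.4]$ nearest to $s_1$. By Step 1 and concentration,

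$$
\Pr\{\|X\|>1+r+\nu s\}\le\bar\Phi(s-c)\le\bar\Phi(s_1)+0.214\le\varepsilon_1/2+\varepsilon_3^* .
$$

For the middle inequality, use $\bar\Phi(s-c)-\bar\Phi(s)\le\bar\Phi(0)-\bar\Phi(c)<0.214$ if $s_1\le1.4$, and $\bar\Phi(1.4-c)<0.214$ otherwise. To prove (8), it remains to check that $(1+r+\nu s)^2\le A+x\sqrt A$.

*Case $s_1\ge c$.* Here $\nu s\le\delta/2$ and $\nu s\le1.4x/\sqrt8\le x/2$. Hence

$$
\begin{aligned}
(1+r+\nu s)^2&\le(1+\nu s)^2+(1+\delta/2)(2r+r^2)\\
&\le1+\delta+x\delta/4+x\\
&\le1+\delta+x\sqrt{1+\delta}\ \le\ A+x\sqrt A .
\end{aligned}
$$

*Case $s_1<c$.* Here $s=c$ and $\varepsilon_1>0.572$, so $\varepsilon_3^*<0.428$ and $\varepsilon<0.214$. These force $s_3>0.6$ and $m\ge55$, so that $\nu\le x/\sqrt{55}<0.1$. Since $\tau^2\ge zx^2$,

$$
2r-0.6\tau^2\le(1+0.4z)x^2\le\sqrt{w/2}\;x^2\le x/\sqrt2 .
$$

Therefore

$$
\begin{aligned}
(1+r+c\nu)^2&=1+2r+r^2+c\nu(2+2r+c\nu)\\
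&\le1+0.6\tau^2+(0.708+0.091+0.195)x\ \le\ A+x\sqrt A. \qquad ∎
\end{aligned}
$$
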